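# EF1 with Logarithmically Many Comparisons for Arbitrary Monotone Valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many queries are needed to divide $m$ indivisible items among $n$ agents so that the allocation is envy-free up to one item (EF1). For every fixed $n\ge2$ and arbitrary monotone valuations, we show that $\Theta(\log m)$ comparisons are necessary and sufficient, for goods and for chores. For $n\ge4$, the previous upper bound was linear in $m$. We also give an algorithm that uses $O(n^4\log n\log^2m)$ comparisons and $\mathrm{poly}(n,\log m)$ time. For additive valuations, we improve the best known bound from $O(n^8\log m)$ to $O(n^4\log^2n\log m)$. The same method solves envy-free rent division with piecewise-linear utilities exactly in polynomial time.

## 1. Introduction

### The problem

There are $n\ge2$ agents and a set $M=\{1,\dots,m\}$ of items. We assume $m>n$, since otherwise the problem is trivial. Agent $i$ has a valuation $u_i:2^M\to\mathbb R_{\ge0}$ with $u_i(\emptyset)=0$. It is *monotone*: $X\subseteq Y$ implies $u_i(X)\le u_i(Y)$. With *goods*, agents prefer larger values. With *chores*, they prefer smaller values.

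A *comparison* asks an agent which of two sets has the larger value. Ties may be answered adversarially.

We seek a partition $(A_1,\dots,A_n)$ of $M$ with a designated *witness* item in each nonempty bundle. Write $A^-$ for $A$ without its witness, and let $\emptyset^-=\emptyset$. The allocation is *witnessed EF1* if, for all $i,j$,

$$u_i(A_i)\ge u_i(A_j^-)\quad\text{(goods)},\qquad\qquad u_i(A_i^-)\le u_i(A_j)\quad\text{(chores)}.$$

This implies EF1. For goods, it is the 1-witness EF1 of Yamagata and Sumita [YS].

### Previous results

EF1 allocations always exist [LMMS, BSV]. Oh, Procaccia and Suksompong [OPS] studied their complexity under value queries. For monotone goods, they obtained $O(\log m)$ queries for two agents, $O(\log^2m)$ for three, and $O(nm)$ in general.

Bu, Li, Liu, Song and Tao [BLLST] introduced the comparison model. Yamagata and Sumita [YS] achieved $O(n\log n\log(m/n))$ comparisons for *identical* monotone valuations. They asked whether $\mathrm{poly}(n,\log m)$ comparisons suffice for non-identical additive valuations. Two recent papers address the additive case:

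- Lin, Liu, Tao and Zhou [LLTZ1] use $O(n^8\log m)$ comparisons, for goods or chores.
- Dupré la Tour and Igarashi [DI] use $O(n^5\log^2m)$ value queries and $\mathrm{poly}(n,m)$ time, for goods.

The latter paper notes that a straightforward implementation of [LLTZ1] takes $m^{O(n)}$ time. It asks for logarithmically many queries together with polynomial time, and observes that broader valuations would require new ideas. To my knowledge, no bound sublinear in $m$ was known for four or more agents with general monotone valuations.

For fixed $n$, deterministic algorithms need $\Omega(\log m)$ queries, even for identical binary additive valuations [OPS, BLLST, LLTZ2]. For goods, Feige [F] proves a lower bound of $\Omega(n\log(m/n))$ bits of communication.

### New results

All our algorithms are deterministic. For the time bounds, sets are represented as lists of intervals of $M$.

**Theorem 1.** *For arbitrary monotone valuations, for goods or chores, a witnessed EF1 allocation can be found with $O(n^4\log n\log^2m)$ comparisons in $\mathrm{poly}(n,\log m)$ time.*

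**Theorem 2.** *For goods or chores, a witnessed EF1 allocation can be found:*

*(a) with $n^{O(n)}\log m$ comparisons, for arbitrary monotone valuations;*

*(b) with $O(n^4\log^2n\log m)$ comparisons in $\mathrm{poly}(n,\log m)$ time, for additive valuations.*

Part (a) settles the query complexity at $\Theta(\log m)$ for every fixed $n$. Part (b) improves both known additive bounds and answers the question of [DI]. A comparison can be simulated by two value queries or one bit of communication, so the bounds hold in those models too.

In *rent division*, $n$ agents must be assigned to $n$ rooms, at prices summing to a given total, so that nobody prefers another room at its price. Prices may be negative. For piecewise-linear utilities, Arunachaleswaran, Barman and Rathi [ABR] gave an approximation scheme with running time polynomial in $1/\varepsilon$. They identified the exact problem as a natural member of PPAD $\cap$ PLS with no known polynomial-time algorithm.

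**Theorem 3.** *Suppose each agent's utility for each room is a continuous, strictly decreasing, piecewise-linear function of its price, given by finitely many rational pieces. For any rational total rent, an exactly envy-free rent division can be computed in polynomial time.*

### Method and credit

We define a deterministic process that grows bundles one item at a time and always admits an EF1 assignment. Whether the process passes through a given state depends only on the last step taken in each bundle. This lets us jump far ahead by simulating coarse versions of the process, and gives Theorems 1 and 3. For Theorem 2 we also construct "seed" sets, which make the leftover items harmless after a number of jumps independent of $m$.

The process resembles the salary adjustment of Crawford and Knoer [CK]. Lemma 4 is analogous to last-exit certificates for rotor walks [FL, G+]. Lemma 2 adapts Clarkson's reweighting [C]. Contracting and refining blocks of items is used in [YS, LLTZ1, DI]. The last step of Theorem 2 locates a transition between $n-1$ prefixes and one leftover bundle. That step appears for additive valuations in [LLTZ1], where the matching comes from a theorem of Meunier and Su [MS]. The proofs below do not rely on these works.

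## 2. Two tools

Call a valuation *generic* if distinct sets have distinct values.

**Lemma 1.** *It suffices to prove Theorems 1 and 2 for generic valuations.*

*Proof.* Let $V$ be the open polyhedral cone of strictly monotone valuations. For Theorem 2(b), use instead the cone of additive valuations with positive item values. Let $C_i\subseteq V$ consist of the valuations that satisfy all recorded answers of agent $i$ as strict inequalities.

Simulate an algorithm designed for generic valuations. When it asks $i$ to compare two distinct sets, check whether both strict orders occur in $C_i$. If so, ask the agent and record her answer. Otherwise, return the order that occurs without asking.

Each $C_i$ remains a nonempty open polyhedral cone. Its closure is therefore given by the corresponding weak inequalities, and contains $u_i$. At every moment, the simulated run is the true run on every generic profile in $\prod_i C_i$, and these profiles are dense. So the run ends within the stated bounds, and its output satisfies the witnessed EF1 inequalities for all these profiles. By continuity, it satisfies them for $(u_1,\dots,u_n)$.

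The check takes polynomial time. In the additive case it is a linear program, with one variable for each interval between consecutive endpoints used in queries. In the monotone case, an order is forced exactly when a chain of inclusions and recorded answers forces it, because every acyclic relation extends to a total order. This is a reachability problem on the queried sets. ∎

From now on, valuations of items are generic. Logarithms have base two.

The next lemma maintains a small partition into intervals, called *blocks*. In each round, the user of the lemma *marks* some non-singleton blocks, and the partition is then updated.

**Lemma 2.** *Suppose at most $K$ disjoint sequences contain $L$ elements in total, and at most $b$ non-singleton blocks are marked per round. One can maintain a partition of the sequences into blocks such that:*

1. *Each round starts with at most $3K$ blocks.*
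2. *Each round creates at most $2b$ block boundaries, and only $O(K+bT)$ blocks are created in $T$ rounds.*
3. *In $T$ rounds, no element is marked more than $\log L+\frac{3bT}{2K}$ times.*

*The time for $T$ rounds is polynomial in $K,b,T$ and $\log L$.*

*Proof.* Give each element a weight, initially $1$, and let $W$ be the total weight. We maintain two invariants:

- Every non-singleton block has weight at most $W/K$.
- Any two adjacent blocks have total weight greater than $W/K$.

Initially, cut each sequence from the left into blocks of size $\max(1,\lfloor L/K\rfloor)$, with the last block possibly shorter.

After the marking, double the weights in the marked blocks. Split each marked block into a weighted median element and the parts to its left and right. Each side has at most half the block's new weight, so the first invariant holds. Then merge adjacent blocks as long as their total weight is at most $W/K$, using the updated $W$.

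By the second invariant, there are fewer than $K$ disjoint pairs of adjacent blocks. Each sequence has at most one further block, which proves (1).

Splitting creates at most $2b$ boundaries per round, and each merge removes a boundary. This proves (2).

Each round multiplies $W$ by at most $1+b/K$. An element marked $f$ times therefore satisfies $2^f\le Le^{bT/K}$, which proves (3).

Finally, the weights are constant on $O(K+bT)$ intervals and have $O(T)$ bits. This gives the time bound. ∎

## 3. A walk that can be fast-forwarded

### 3.1 Ladders and bidders

Fix $k\in\{n-1,n\}$. There are $k$ *ladders*. Ladder $j$ has levels $0,\dots,L_j$, joined by $L_j$ *steps*. Agent $i$ assigns a value $v_i(j,t)$ to level $t$ of ladder $j$. We assume that $v_i(j,t)$ is nondecreasing in $t$ and that $v_i(j,0)$ does not depend on $j$. In the main application, a ladder is a sequence of items and its levels are its prefixes.

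Represent each agent by $2k$ *bidders* who share her values. Order the $2nk$ bidders, and assign each a *home* ladder so that every ladder is home to $2n$ bidders. Each bidder has a fixed tie-breaking order on the ladders, beginning with her home.

An *offer matrix* $x$ offers bidder $a$ level $x_{aj}$ of ladder $j$. Each bidder *chooses* the ladder making her best offer: the largest value for goods, and the smallest for chores. Let $d_j(x)$ be the number of bidders choosing $j$. With $e_j$ the $j$th unit vector, define

$$z(x)=e_1+s\bigl(2n\mathbf 1-d(x)\bigr),\qquad s=\begin{cases}+1&\text{for goods},\\-1&\text{for chores}.\end{cases}$$

At $x=0$, every bidder chooses her home, so $z(0)=e_1$.

Suppose we raise one entry of column $j$ by any amount. Only one bidder is affected. For goods she may switch to $j$, and for chores she may leave $j$. In either case:

**(S)** *The vector $z$ is unchanged, or one unit moves from coordinate $j$ to another coordinate.*

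For a set $H$ of columns, write $z_H=\sum_{j\in H}z_j$. Property (S) implies:

**(M)** *The sum $z_H(x)$ is nonincreasing in the entries of columns in $H$, and nondecreasing in all other entries.*

### 3.2 The walk

A *grid* $G$ partitions the steps of each ladder into blocks of consecutive steps. The *unit grid* has only singleton blocks.

A *move* in column $j$ takes the lowest block of ladder $j$ not yet given to all bidders, and gives it to the first bidder who lacks it. Her offer rises from the bottom level of that block to its top level. A column is *full* if no move remains.

A *$G$-state* is a matrix obtained from $0$ by any sequence of moves. The possible contents of each column form a chain under the entrywise order.

The *$G$-walk* starts at $0$ and follows this rule:

> If $z(x)=e_j$, make a move in column $j$. If that column is full, end.

By (S), $z$ is a unit vector throughout the walk, so the rule is well defined. The *unit walk* is the walk for the unit grid.

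**Lemma 3.** *At any state of a walk, every ladder is chosen by some bidder. Join an agent to a ladder if one of her bidders chooses it. If $k=n$, this graph has a perfect matching. If $k=n-1$, it has a perfect matching after any one agent is deleted.*

*Proof.* For some $j$ we have $d(x)=2n\mathbf1+s(e_1-e_j)$. Thus a nonempty set $H$ of ladders is chosen by at least $2n|H|-1$ bidders.

If $k=n$, this exceeds $2k(|H|-1)$, so $H$ has at least $|H|$ neighbouring agents. If $k=n-1$, it exceeds $2k|H|$, so $H$ has at least $|H|+1$. Apply Hall's theorem. ∎

The *active block* of a nonzero column of a $G$-state $x$ is the block used in that column's last move. For a set $H$ of nonzero columns, let $x^H$ be obtained by undoing the last move in each column of $H$.

**Lemma 4.** *A $G$-state $x$ lies on the $G$-walk if and only if*

$$z_H(x^H)\ge1\quad\text{for every nonempty set }H\text{ of nonzero columns}.\tag{1}$$

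*Consequently, if $x$ lies on the $G$-walk and all its active blocks are blocks of another grid $G'$, then $x$ lies on the $G'$-walk, with the same active blocks.*

*Proof.* Suppose $x$ lies on the walk, and fix $H$. Let $y$ be the state just before the last move in a column of $H$ on the way to $x$. Then $z_H(y)=1$. In the columns of $H$ we have $x^H\le y$, and in the other columns we have $x^H\ge y$. By (M), $z_H(x^H)\ge1$.

Conversely, assume (1). Let $y$ be the last state of the walk with $y\le x$, and write $z(y)=e_j$. The states $x$ and $y$ agree in column $j$, since otherwise the walk would make another move and remain at most $x$.

Let $H$ be the set of columns in which they differ. Then $j\notin H$, so $z_H(y)=0$. If $H$ is nonempty, then $y\le x^H$, with equality outside $H$. By (M) and (1), $z_H(y)\ge z_H(x^H)\ge1$, a contradiction. Hence $x=y$.

For the last assertion, consider a column whose active block runs from level $\ell$ to level $h$. It offers $h$ to a nonempty initial segment of the bidders and $\ell$ to the rest. Any grid containing this block produces the same column, with the same last move. So $x$ is a $G'$-state, and condition (1) is the same for both grids. ∎

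### 3.3 Fast-forwarding

A *stopping rule* is a predicate $\pi$ on offer matrices with three properties: it is false at $0$, it is true whenever a column is full, and it stays true when entries are raised.

Each walk has a unique *transition*: a pair $(y,x)$ of consecutive states with $\pi(y)$ false and $\pi(x)$ true.

**Proposition 5.** *Let $L\ge\max(2,\sum_jL_j)$. The transition of the unit walk can be found with $O(n^3\log n\log L)$ three-way comparisons of the form $v_i(j,t)$ versus $v_i(j',t')$, and $O(n\log n\log L)$ evaluations of $\pi$. At each evaluation, all bidders' choices are already known. The remaining computation takes $\mathrm{poly}(n,\log L)$ time.*

*Proof.* The *basis* of a grid is the set of active blocks of the two states in its transition. These states differ in one column, so the basis has at most $b=k+1$ blocks. We first establish a locality property.

**(L)** *If every block in the basis of $G$ is a block of $G'$, then $G$ and $G'$ have the same transition and the same basis.*

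Indeed, by Lemma 4 both states of the transition of $G$ lie on the $G'$-walk, with the same active blocks. They differ by one move, so they are consecutive there too.

**The algorithm.** Maintain a grid $G$ using Lemma 2, with the steps as elements and $K=3b^2$. In each round, compute the transition of $G$. If its basis consists of singletons, return the transition. This is correct by (L). Otherwise, mark the non-singleton blocks of the basis and continue.

**The number of rounds.** Call the steps in the basis of the unit grid the *targets*. There are at most $b$ targets. We claim that every unsuccessful round marks one.

Suppose not. Let $G'$ consist of the marked blocks, with every other step a singleton. Then $G'$ contains both the basis of $G$ and the basis of the unit grid. By (L), these bases are equal. This is impossible, because the basis of $G$ has a non-singleton block.

After $T$ unsuccessful rounds, some target has therefore been marked at least $T/b$ times. Lemma 2 gives

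$$\frac Tb\le\log L+\frac{T}{2b},$$

so $T\le2b\log L$.

**The cost.** For each agent, maintain a sorted list of the $O(n^2)$ pairs $(j,t)$ where $t$ is an end level of a block. Building these lists costs $O(n^3\log n)$ comparisons. Each round adds $O(n)$ boundaries, and inserting them into all lists costs $O(n^2\log n)$ comparisons.

With these lists, the whole $G$-walk can be simulated without further queries. It has $O(n^4)$ moves. Binary search along it finds the transition with $O(\log n)$ evaluations of $\pi$. Summing over the $O(n\log L)$ rounds proves the bounds. ∎

## 4. Proof of Theorem 1

Let each ladder be a sequence of items, and let $v_i(j,t)$ be the $u_i$-value of its first $t$ items. Offers are now sets of items. By genericity, only identical sets tie, so each comparison in Proposition 5 costs at most one query.

At a state $x$ of the unit walk, let $P_j=P_j(x)$ be the largest offer in column $j$, with its last item as witness. Every offer in that column is $P_j$ or $P_j^-$. Hence, if a bidder of agent $i$ chooses ladder $j$, then for every ladder $l$,

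$$u_i(P_j)\ge u_i(P_l^-)\quad\text{(goods)},\qquad\qquad u_i(P_j^-)\le u_i(P_l)\quad\text{(chores)}.\tag{2}$$

We maintain a *configuration*: pairwise disjoint ladders $P_1,\dots,P_k$, together with a state on their unit walk whose largest offers are $P_1,\dots,P_k$. The *leftover* is $R=M\setminus\bigcup_jP_j$. Initially all ladders are empty and the state is $0$.

Appending items to a ladder, or deleting items above its largest offer, does not change the walk up to the current state. This gives two operations.

**Grow$(X_1,\dots,X_k)$.** The $X_j$ are disjoint nonempty subsets of $R$. Append $X_j$ to ladder $j$ in increasing order. Find the first state of the unit walk with a full column, and truncate every ladder to its largest offer. Afterwards, for some $j$, *every* offer in column $j$ contains $X_j$.

**Insert$(g)$.** Here $g\in R$. Append $g$ to every ladder. Find the first state in which some offer contains $g$, and truncate as before. A move changes only one offer, so exactly one ladder retains $g$.

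In both operations, the old state lies on the new walk and does not satisfy the stopping rule. Thus each operation produces a configuration, and offers never shrink. The stopping rules need no queries. By Proposition 5, each operation costs $O(n^3\log n\log m)$ comparisons.

Now take $k=n$. While $|R|\ge n$, split $R$ in order into $n$ parts of nearly equal size and call Grow. Each call removes at least $\lfloor|R|/n\rfloor\ge|R|/(2n)$ items from $R$. After $O(n\log m)$ calls, fewer than $n$ items remain. Insert them one at a time.

The sets $P_j$ now partition $M$. Assign them using the matching of Lemma 3. By (2), the allocation is witnessed EF1.

The total cost is $O(n^4\log n\log^2m)$ comparisons. Each operation creates $O(n)$ new interval endpoints, so all sets have short descriptions and the running time is $\mathrm{poly}(n,\log m)$. ∎

## 5. Proof of Theorem 2

Take $k=n-1$. We use only $O(n\log n)$ operations, and make the leftover the last bundle. Set

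$$(b,K)=\begin{cases}(n,\,3n^6)&\text{for monotone valuations},\\(1,\,3n^3)&\text{for additive valuations}.\end{cases}$$

If $m\le3K$, then $\log m=O(\log n)$ and Theorem 1 already gives the result. So assume $m>3K$.

### 5.1 Seeds

**Lemma 6.** *One can find disjoint nonempty sets $X_1,\dots,X_k$, and a partition $\mathcal Q$ of $M$ into at most $3nK$ intervals, such that*

$$u_i(Y)\le u_i(X_j)\quad\text{for all }i,j$$

*whenever $Y$ is contained in a union of at most $n$ non-singleton blocks of $\mathcal Q$. For monotone valuations this takes $n^{O(n)}\log m$ comparisons. For additive valuations it takes $O(n^4\log n\log m)$ comparisons and $\mathrm{poly}(n,\log m)$ time.*

*Proof.* For each agent $i$, run Lemma 2 on $M$ for $T=\lceil(K/b)\log m\rceil$ rounds. In round $t$, let $F_{it}$ be a union of at most $b$ non-singleton blocks with the largest $u_i$-value, and mark those blocks. Since $m>3K$, a non-singleton block exists, and $F_{it}$ is nonempty.

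Let $\mathcal Q_i$ be the partition at the start of a round minimizing $u_i(F_{it})$. The list $F_{i1},\dots,F_{iT}$ has two properties:

- **(i)** Every member has $u_i$-value at least that of every union of at most $b$ non-singleton blocks of $\mathcal Q_i$. This follows from the choice of $\mathcal Q_i$.
- **(ii)** Each item belongs to at most a $3b/K$ fraction of the list. This follows from Lemma 2(3), since $\log m\le bT/K$.

Let $\mathcal Q$ be the common refinement of the $\mathcal Q_i$. Every non-singleton block of $\mathcal Q$ lies within a non-singleton block of each $\mathcal Q_i$. It remains to select disjoint members of the lists.

*Monotone case.* For every agent $i$ and ladder $j$, independently pick a uniformly random member of $i$'s list. If two unions of intervals intersect, one of them contains the left endpoint of an interval of the other. By (ii), two given picks therefore intersect with probability at most $2n\cdot n^{-5}$.

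There are fewer than $n^4/2$ pairs of picks, so some selection is pairwise disjoint. We can find one by exhaustive search, without queries. Let $X_j$ be the union of the picks for ladder $j$. Property (i) and monotonicity give the required inequality.

Each round takes at most $(3K+1)^n$ comparisons, so the total is $n^{O(n)}\log m$.

*Additive case.* Now the members are intervals. Create $n$ requests for every agent $i$ and ladder $j$, each with a copy of $i$'s list. There are fewer than $n^3$ requests.

Among the surviving intervals of unserved requests, select one with the leftmost right endpoint and use it to serve its request. Delete from all lists the intervals containing that endpoint, and repeat. The surviving intervals of unserved requests lie entirely to the right of the selected one, so the selected intervals are disjoint. By (ii), each selection deletes at most an $n^{-3}$ fraction of any original list. Thus every request is served.

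Let $X_j$ be the union of the intervals selected for ladder $j$. It contains $n$ disjoint members of each agent's list. Property (i) and additivity give the required inequality.

To find the sets $F_{it}$, agent $i$ maintains a sorted list of the current blocks. By Lemma 2(2), this costs $O((K+T)\log K)=O(n^3\log n\log m)$ comparisons per agent. ∎

### 5.2 Reducing the leftover

Start from the empty configuration and call Grow$(X_1,\dots,X_k)$ with the seeds of Lemma 6. For some $j^*$, all offers in column $j^*$ contain $X_{j^*}$ from now on.

Call a block of $\mathcal Q$ *live* if it meets $R$. While at least $k$ blocks are live, divide them into $k$ groups of nearly equal cardinality. Call Grow on the $k$ subsets of $R$ covered by these groups. One subset is absorbed entirely, so at least a $1/(2k)$ fraction of the live blocks cease to be live.

Since $|\mathcal Q|=\mathrm{poly}(n)$, after $O(n\log n)$ calls fewer than $k$ blocks are live. Insert the item of each live singleton block of $\mathcal Q$.

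Let $x^*$ be the resulting state and $R^*$ its leftover. This leftover lies within fewer than $n$ non-singleton blocks of $\mathcal Q$. By Lemma 6,

$$u_i(R^*)\le u_i(X_{j^*})\quad\text{for every agent }i.\tag{3}$$

This stage uses $O(n^4\log^2n\log m)$ comparisons.

### 5.3 Assigning the leftover

Keep the ladders fixed. For any offer matrix $x$, let $R(x)$ be the set of items in no offer. For a bidder $a$, let $u_a$ be her agent's valuation, and let $c_a(x)$ be the value of the offer she chooses. Call her *high at $x$* if

$$c_a(x)\ge u_a(R(x)).$$

Raising entries cannot decrease $c_a$ or enlarge $R$, so a high bidder stays high.

For goods, let $\pi(x)$ say that *every* bidder is high. For chores, let it say that *some* bidder is high. The predicate is false at $0$, because $u_i(M)>0$. It is true at $x^*$ by (3). For goods, every bidder has an offer containing $X_{j^*}$. For chores, some bidder chooses ladder $j^*$, by Lemma 3.

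To make $\pi$ a stopping rule, add one level to each ladder, repeating its top set. Declare $\pi$ true whenever any entry reaches an added level. The transition $(y,x)$ of the unit walk satisfies $x\le x^*$, so it does not involve these levels.

An evaluation of $\pi$ takes $O(n^2)$ comparisons. Proposition 5 therefore finds $(y,x)$ with $O(n^3\log n\log m)$ comparisons.

Suppose the move from $y$ to $x$ adds item $g$ to an offer of bidder $a_0$. All other bidders have the same offers at both states, and $R(x)=R(y)\setminus\{g\}$. Use $g$ as the witness of $R(y)$ if $g\in R(y)$, and otherwise choose the witnesses of the leftovers arbitrarily. Then

$$R(y)^-\subseteq R(x).\tag{4}$$

**Goods.** Some bidder is not high at $y$. Let $a$ be such a bidder, taking $a=a_0$ if possible. Give $R(y)$ to her agent. By Lemma 3, match the other agents to the bundles $P_j(y)$.

The matched agents satisfy the EF1 inequalities among themselves by (2). For the owner of the leftover,

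$$u_a(R(y))>c_a(y)\ge u_a(P_l(y)^-)\quad\text{for all }l.$$

Finally, suppose an agent is matched to ladder $j$ through bidder $a'$. Then $a'\ne a$. If $a'=a_0$, she is high at $y$ by our choice of $a$. Otherwise $c_{a'}(y)=c_{a'}(x)\ge u_{a'}(R(x))$. In both cases, using (4),

$$u_{a'}(P_j(y))\ge c_{a'}(y)\ge u_{a'}(R(y)^-).$$

So the allocation is witnessed EF1.

**Chores.** No bidder is high at $y$, and some bidder is high at $x$. If some bidder $a\ne a_0$ is high at $x$, choose her and set $w=y$. Otherwise choose $a=a_0$ and set $w=x$.

In both cases, no bidder other than $a$ is high at $w$. Also $u_a(R(w)^-)\le c_a(w)$, where the first case uses (4) and $c_a(y)=c_a(x)$.

Give $R(w)$ to $a$'s agent, and match the other agents to the bundles $P_j(w)$ by Lemma 3. Inequality (2) handles pairs of matched agents. For the owner of the leftover,

$$u_a(R(w)^-)\le c_a(w)\le u_a(P_l(w))\quad\text{for all }l.$$

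For an agent matched to ladder $j$ through bidder $a'$,

$$u_{a'}(P_j(w)^-)\le c_{a'}(w)<u_{a'}(R(w)).$$

So this allocation is also witnessed EF1.

Adding the costs of the three stages gives both query bounds. In the additive case, every stage takes $\mathrm{poly}(n,\log m)$ time. ∎

## 6. Proof of Theorem 3

Let $C$ be the total rent. Write $f_{ij}(t)$ for agent $i$'s utility for room $j$ at price $C/n-t$, and call $t$ the *rebate*. We need a matching $\sigma$ and rebates summing to zero such that $f_{i\sigma(i)}(t_{\sigma(i)})\ge f_{ij}(t_j)$ for all $i,j$.

All slopes of the $f_{ij}$ are positive rationals. We can therefore compute an integer $B\ge2$, of polynomial bit length, such that

$$f_{ij}(2-B)<f_{il}(-1)\quad\text{for all }i,j,l.\tag{5}$$

**An approximate solution.** Let $1/\varepsilon$ be a positive integer. Use the goods walk with $k=n$ and one ladder per room. The levels represent the rebates

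$$-B,\ -B+\varepsilon,\ \dots,\ (n-1)B.$$

Their values are given by $f_{ij}$, except that level $0$ has value $-\infty$.

Let $t_j$ be the largest rebate offered in column $j$, and stop when $\sum_jt_j\ge0$. This is a stopping rule. Proposition 5 finds the first state of the unit walk satisfying it, in time polynomial in the input size and $\log(1/\varepsilon)$. The sum starts at $-nB$ and changes by $0$ or $\varepsilon$ per move, so it is exactly zero at this state.

Some room $l$ has $t_l\ge0$, so all its offers are at least $-1$. Every room is chosen by some bidder, so (5) implies $t_j>2-B$ for every $j$. Thus no offer is at level $0$.

Each offer in column $j$ is $t_j$ or $t_j-\varepsilon$. Lemma 3 therefore gives a matching $\sigma$ with

$$f_{i\sigma(i)}(t_{\sigma(i)})\ge f_{ij}(t_j-\varepsilon)\quad\text{for all }i,j.\tag{6}$$

**An exact solution.** For each room $j$, the breakpoints of $f_{1j},\dots,f_{nj}$ divide the real line into closed intervals. Choose one such interval $I_j$ containing $t_j$. Consider the linear program in variables $r_1,\dots,r_n,\delta$:

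$$\begin{aligned}\text{minimize }\ &\delta\\ \text{subject to }\ &\delta\ge0,\qquad \textstyle\sum_jr_j=0,\qquad r_j\in I_j\ \text{ for all }j,\\ &f_{i\sigma(i)}(r_{\sigma(i)})+\delta\ge f_{ij}(r_j)\ \text{ for all }i,j.\end{aligned}$$

Its encoding length is bounded by a polynomial in the input size, uniformly over $\sigma$ and the $I_j$, and independently of $\varepsilon$. By the standard size bound for linear programs, its optimum is either zero or at least $2^{-p}$. Here $p$ is polynomially bounded and can be fixed in advance.

Let $\beta$ be the largest slope. By (6), the optimum is at most $\beta\varepsilon$. Choose $\varepsilon<2^{-p}/\beta$ at the outset, with polynomial bit length. Then the optimum is zero, and an optimal solution is an exactly envy-free rent division. ∎

## 7. What remains open

For monotone valuations, Theorem 1 is polynomial in $n$ and Theorem 2(a) is optimal in $m$. I do not know whether $\mathrm{poly}(n)\log m$ comparisons suffice. The only exponential cost in Theorem 2(a) is the seed construction of Lemma 6. The optimal dependence on $n$ also remains open, even for additive valuations.
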